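\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Dfi}[Th]{Definition}
\newtheorem{Rm}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vae}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of uniform estimates]{A short proof of the uniform estimates for elliptic systems with critical Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan recently proved $W^{1,p}$ estimates for divergence-form elliptic systems with coefficients in $W^{1,(n,s)}$, whose constants depend on the critical norm of the coefficients and not on their VMO modulus. We give a short proof of this theorem in full generality, with a slightly better dependence on $p$. The critical norm bounds the $\ell^s$ norm, over a geometric sequence of scales, of the largest mean oscillation of the coefficients at each scale. One excess decay estimate and a truncated sharp function inequality then reduce the theorem to the discrete Gronwall lemma. Wolff potentials, reverse H\"older inequalities and good-$\lambda$ arguments are not needed.
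\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The question treated here already arises for a single equation. Given a bounded domain $\Om\subset\R^n$ and a uniformly elliptic matrix field $A$, one solves
\[
 \dv(ADu)=\dv f\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
\]
and asks for the bound
\begin{equation}\label{eq:CZ}
 \|Du\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om)}.
\end{equation}
If $A$ is only bounded and measurable, this holds for $p$ near $2$ by a theorem of Meyers~\cite{Meyers}. All exponents $1<p<\infty$ are allowed when $A$ has vanishing or small mean oscillation and the boundary is flat enough; see Di Fazio~\cite{DiFazio}, Auscher--Qafsaoui~\cite{AQ}, Byun~\cite{Byun}, and, for systems, Dong--Kim~\cite{DK11}. These results cover every fixed $A\in W^{1,n}$, a class studied by Miranda~\cite{Miranda}. Their constants, however, involve a radius below which the mean oscillation of $A$ stays small. The scale-invariant quantity $\|DA\|_{L^n}$ gives no lower bound for that radius.

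Lan~\cite{Lan} showed that~\eqref{eq:CZ} is nevertheless uniform. If $\|DA\|_{L^{n,s}}\le\eta$ with $1\le s<\infty$, then the constant is at most $C\exp(C\eta^s)$. The result covers systems with an unbounded skew-symmetric part and tracks the dependence on $p$, and examples in the same paper show that the growth in $\eta$ is optimal. The proof has three stages. The method of Li~\cite{Li} and Nguyen~\cite{Nguyen} is adapted, first in the interior and then at a flattened boundary, to bound gradients of homogeneous solutions by the exponential of a Wolff potential. A rearrangement estimate for such potentials turns these bounds into reverse H\"older inequalities. Finally, the real-variable argument of Caffarelli--Peral~\cite{CP} and Shen~\cite{Shen} is carried out with explicit constants.

We use the critical norm differently. Let $\omega(r)$ be the largest mean oscillation of $A$ over balls of radius \emph{exactly} $r$. Along a geometric sequence of radii $r_k$, the inequalities of Poincar\'e and Hardy give
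\begin{equation}\label{eq:idea}
 \sum_k\omega(r_k)^s\le(C\eta)^s.
\end{equation}
So the number of scales at which $A$ oscillates appreciably anywhere in $\Om$ is bounded, although their location is unknown. Now let $X_N$ be the $L^p$ norm of the maximal function of $Du$ formed with the radii $r_0,\dots,r_N$ only. For $p\ge4$ we show that
\[
 X_N\le Cp\,\|f\|_{L^p(\Om)}+\sum_{k<N}\big(Cp\,\omega(r_k)\big)^sX_k,
\]
and Gronwall's lemma finishes the proof. The only elliptic regularity we quote is the smoothness of solutions of constant-coefficient systems in a ball or a half-ball. One step uses compactness, so the dependence of the constants on the dimensions and the ellipticity is not explicit. The dependence on $p$, $s$, $\eta$ and $\Om$ is explicit.

The individual tools are classical. The use of the Fefferman--Stein sharp function~\cite{FS} for gradient estimates goes back to Iwaniec~\cite{Iwaniec}. For VMO coefficients see Kinnunen--Zhou~\cite{KZ} and Krylov~\cite{Krylov}, and for pointwise sharp function bounds, including at the boundary, see~\cite{BCDKS,BCDS}. Excess decay is Campanato's method~\cite{Campanato}; versions involving the mean oscillation of the coefficients appear in~\cite{DK17,Nguyen}. We derive it from a harmonic approximation lemma in the manner of De Giorgi and Duzaar--Steffen~\cite{DS}. Our sharp function inequality is proved by the Garsia--Neveu argument for increasing processes~\cite{Garsia}, on a finite version of Christ's cubes~\cite{Christ}. From~\cite{Lan} we keep the treatment of the skew-symmetric part: its mean is subtracted and the remainder is measured in $L^{2n}$. Our contribution is to combine~\eqref{eq:idea} with a truncation in scale, so that Gronwall's lemma takes the place of the usual smallness assumption.

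\section{Main results}\label{sec:main}
Let $n\ge2$, $m\ge1$, $1\le s<\infty$, $\La\ge1$ and $\eta\ge0$. Points are written $x=(x',x_n)$, and
\[
 B_r=B_r(0),\qquad B_r^+=B_r\cap\{x_n>0\},\qquad \Om_r(x)=\Om\cap B_r(x),\qquad (g)_U=\fint_Ug.
\]
Matrices and tensors carry the Euclidean norm. For $1<p<\infty$ we put $p'=p/(p-1)$ and $\bar p=\max(p,p')$.

\begin{Dfi}
Let $G^*$ denote the decreasing rearrangement of a function $G$ on $\Om$. The Lorentz space $L^{q,s}(\Om)$ is defined by the quasinorm
\[
 \|G\|_{L^{q,s}(\Om)}=\Big(\int_0^\infty\big(t^{1/q}G^*(t)\big)^s\,\frac{dt}t\Big)^{1/s}.
\]
A function lies in $W^{1,(n,s)}(\Om)$ if it and its gradient lie in $L^{n,s}(\Om)$.
\end{Dfi}

\begin{Dfi}\label{def:Lip}
A bounded open set $\Om\subset\R^n$ is $(\delta,R_0)$-Lipschitz if each $z\in\p\Om$ is the origin of an orthonormal coordinate system in which $\Om\cap B_{R_0}=\{y\in B_{R_0}:y_n>\gamma(y')\}$, for some $\delta$-Lipschitz function $\gamma$ on $\R^{n-1}$ with $\gamma(0)=0$.
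\end{Dfi}

A real tensor $A=\{A^{\alpha\beta}_{ij}\}$, with $1\le\alpha,\beta\le n$ and $1\le i,j\le m$, acts on $Q\in\R^{m\times n}$ by $(AQ)^i_\alpha=A^{\alpha\beta}_{ij}Q^j_\beta$. We split $A=S+K$, where $S$ is symmetric and $K$ is skew-symmetric in $(\alpha,\beta)$, and set
\[
 L_Au=\dv(ADu),\qquad \cB_A(u,\vp)=\int ADu\cdot D\vp .
\]
Equations are understood in the sense of distributions. The hypotheses are those of~\cite{Lan}:
\begin{align}
 &A^{\alpha\beta}_{ij}\in W^{1,(n,s)}(\Om),\quad \|DA^{\alpha\beta}_{ij}\|_{L^{n,s}(\Om)}\le\eta&&\text{for all }\alpha,\beta,i,j,\label{H1}\\
 &\|S^{\alpha\beta}_{ij}\|_{L^\infty(\Om)}\le\La&&\text{for all }\alpha,\beta,i,j,\label{H2}\\
 &\cB_A(\vp,\vp)\ge\La^{-1}\|D\vp\|_{L^2(\Om)}^2&&\text{for all }\vp\in W^{1,2}_0(\Om,\R^m).\label{H3}
\end{align}
We record three standard facts about them. The first gives~\eqref{H3} its meaning.

\smallskip
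(a) \emph{For $1<p<\infty$, the form $\cB_A$ extends from test functions to a bounded form on $W^{1,p}_0\times W^{1,p'}_0$.} Indeed, by Poincar\'e's inequality $K$ has bounded mean oscillation over the cubes contained in $\Om$. On each of the finitely many components of the Lipschitz set $\Om$, it is therefore the restriction of an element of $\mathrm{BMO}(\R^n)$~\cite{Jones}. Moreover, $K$ is paired only with the Jacobians $\p_\beta u^j\p_\alpha\vp^i-\p_\alpha u^j\p_\beta\vp^i$, whose norms in the Hardy space $\mathcal H^1(\R^n)$ are at most $C\|Du\|_{L^p}\|D\vp\|_{L^{p'}}$~\cite{CLMS}. The size of the resulting bound plays no role below.

\smallskip
(b) \emph{Subtracting from $A$ a constant tensor that is skew-symmetric in $(\alpha,\beta)$ changes neither $L_A$ nor $\cB_A$.} This follows by moving both derivatives onto the test function.

\smallskip
(c) \emph{Every average $\bar A$ of $S$ satisfies}
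\begin{equation}\label{eq:LH}
 |\bar A|\le mn\La,\qquad \bar A(a\otimes\xi)\cdot(a\otimes\xi)\ge\La^{-1}|a|^2|\xi|^2\quad\text{for all }a\in\R^m,\ \xi\in\R^n.
\end{equation}
To see that $S(x)$ satisfies the second inequality almost everywhere, apply~\eqref{H3} to $a\zeta\cos(t\xi\cdot x)$ and $a\zeta\sin(t\xi\cdot x)$ with $\zeta\in C_c^\infty(\Om)$, add, divide by $t^2$, and let $t\to\infty$.

\begin{Th}\label{th:main}
There are positive constants $c$ and $C$, depending only on $n,m,\La$, with the following property. Let $1<p<\infty$, let $\Om$ be $(\delta,R_0)$-Lipschitz with $\delta\le c/\bar p$, and assume~\eqref{H1}--\eqref{H3}. Then for every $f\in L^p(\Om,\R^{m\times n})$ the system $L_Au=\dv f$ has exactly one solution $u\in W^{1,p}_0(\Om,\R^m)$, and
\begin{equation}\label{eq:main}
 \|Du\|_{L^p(\Om)}\le C\kappa\,\bar p\,\exp\big((C\bar p\,\eta)^s\big)\|f\|_{L^p(\Om)},
 \qquad\text{where }\kappa=\big(|\Om|/R_0^n\big)^{1/2}.
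\end{equation}
\end{Th}

\begin{Rm}
Since $C\bar p\le\exp(C\bar p)$, the constant in~\eqref{eq:main} is at most $\kappa\exp(C_0\bar p+C_1\bar p^{\,s}\eta^s)$ with $C_0=C$ and $C_1=C^s$. This is the estimate of~\cite[Thm.~2.3]{Lan}. As in that paper, the radius $R_0$ counts among the data of $\Om$.
\end{Rm}

The same proof gives the fractional version~\cite[Thm.~2.6]{Lan}.

\begin{Th}\label{th:Haj}
Let $0<\tau<1$. In Theorem~\ref{th:main}, replace~\eqref{H1} by the assumption that
\begin{equation}\label{eq:Haj}
 |A(x)-A(y)|\le|x-y|^\tau\big(G(x)+G(y)\big)
\end{equation}
for all $x,y\in\Om$ outside a null set, where $G\ge0$ and $\|G\|_{L^{n/\tau,s}(\Om)}\le\eta$. Then the conclusion still holds, except that the constant inside the exponential also depends on $\tau$.
\end{Th}

Section~\ref{sec:local} contains the proofs of~\eqref{eq:idea} and of the excess decay. In Section~\ref{sec:global} we prove the sharp function inequality and deduce both theorems.

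\section{Local estimates}\label{sec:local}
From now on $\Om$ is $(\delta,R_0)$-Lipschitz with $\delta\le1/10$. Until the proof of Theorem~\ref{th:Haj} we assume~\eqref{H1}--\eqref{H3}. Unless stated otherwise, $c$ and $C$ depend only on $n,m,\La$.

To each $x\in\Om$ and $0<r\le R_0$ we attach a ball $B$. If $B_{r/4}(x)\subset\Om$, let $B=B_{r/4}(x)$. Otherwise pick $z\in\p\Om$ with $|z-x|<r/4$ and let $B=B_{3r/4}(z)$. With $\frac12B$ the concentric ball of half the radius, both cases give
\begin{equation}\label{eq:B}
 B_{r/8}(x)\subset\tfrac12B,\qquad B\subset B_r(x).
\end{equation}
Since $\Om$ fills a fixed proportion of $B$, we have
\begin{equation}\label{eq:dens}
 |\Om_r(x)|\ge c(n)\,r^n\qquad\text{for }x\in\Om,\ 0<r\le R_0.
\end{equation}

\subsection{On the mean oscillation of the coefficients}
Define
\[
 \omega(r)=\sup_{x\in\Om}\Big(\fint_{\Om_r(x)}\big|A-(A)_{\Om_r(x)}\big|^{2n}\Big)^{\frac1{2n}}.
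\]

\begin{Lm}\label{lm:sum}
Let $0<\theta\le1/8$ and $r_k=\theta^kR_0/4$. Then $\sum_{k\ge0}\omega(r_k)^s\le(C\eta)^s$ with $C=C(n,m,\theta)$.
\end{Lm}

\begin{proof}
It suffices to treat one entry, so let $A$ be scalar. Put $G=|DA|$ and $q=2n/3$, so that $2n$ is the Sobolev exponent of $q$. Fix $x\in\Om$ and $r\le R_0/4$. If $B_r(x)\subset\Om$, let $V=B_r(x)$. Otherwise use the coordinates of Definition~\ref{def:Lip} at a point of $\p\Om\cap B_r(x)$, and let $V$ be the image of $B_{3r}^+$ under the volume-preserving bi-Lipschitz map $y\mapsto(y',y_n+\gamma(y'))$. In both cases $\Om_r(x)\subset V\subset\Om$ and $|V|\le Cr^n$. The Sobolev--Poincar\'e inequality on a ball or half-ball gives
\begin{equation}\label{eq:SP}
 \|A-(A)_V\|_{L^{2n}(V)}\le C\|G\|_{L^q(V)}\le C\Big(\int_0^{r^n}G^*(t)^q\,dt\Big)^{1/q}.
\end{equation}
The right-hand side does not depend on $x$. Set $a_j=r_jG^*(r_j^n)$. Using~\eqref{eq:dens} and splitting the integral at the points $r_j^n$, we get
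\[
 \omega(r_k)\le Cr_k^{-1/2}\sum_{j\ge k}r_j^{n/q}\,G^*(r_{j+1}^n)\le C\sum_{i\ge0}\theta^{i/2}a_{k+i+1}.
\]
By Minkowski's inequality, $\|(\omega(r_k))_k\|_{\ell^s}\le C\|(a_j)_j\|_{\ell^s}$. Finally, $t^{1/n}G^*(t)\ge\theta a_j$ on the interval $(r_{j+1}^n,r_j^n)$, whose $dt/t$-measure is at least $1$. Hence $\|(a_j)_j\|_{\ell^s}\le\eta/\theta$.
\end{proof}

\subsection{Excess decay}
We use the following classical estimate; see~\cite[Ch.~4]{GM} or~\cite{ADN}. Let $\bar A$ be a constant tensor satisfying~\eqref{eq:LH}, and let $U_\infty$ be $B_1$ or $B_1^+$. Let $h\in W^{1,2}(U_\infty,\R^m)$ solve $L_{\bar A}h=0$, with zero trace on $\{y_n=0\}$ in the second case. Then
\begin{equation}\label{eq:const}
 \sup_{U_\infty\cap B_{7/8}}\big(|Dh|+|D^2h|\big)\le C_*\|Dh\|_{L^2(U_\infty)},\qquad C_*=C_*(n,m,\La).
\end{equation}

Call $U$ a \emph{$\sigma$-model domain} if $U=B_1$, or if $U=\{y\in B_1:y_n>\gamma(y')\}$ for a $\sigma$-Lipschitz function $\gamma$ with $\gamma(0)=0$.

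\begin{Lm}\label{lm:approx}
For every $\vae>0$ there is $\sigma=\sigma(n,m,\La,\vae)\in(0,1/10]$ with the following property. Let $U$ be a $\sigma$-model domain and $\bar A$ a constant tensor satisfying~\eqref{eq:LH}. Let $A$ be any tensor on $U$ whose form $\cB_A$ is bounded on $W^{1,2}_0(U,\R^m)$ and satisfies~\eqref{H3} there. Suppose that $v\in W^{1,2}(B_1,\R^m)$ vanishes on $B_1\setminus U$, that $L_Av=\dv g$ in $U$, and that
\[
 \|A-\bar A\|_{L^{2n}(U)}\le\sigma,\qquad\|g\|_{L^2(U)}\le\sigma,\qquad\|Dv\|_{L^2(U)}\le1 .
\]
Then $\|Dv-H\|_{L^2(U\cap B_{1/2})}\le\vae$ for some $C_*$-Lipschitz map $H\colon\R^n\to\R^{m\times n}$.
\end{Lm}

\begin{proof}
Suppose not. Then for some $\vae$ there are counterexamples $U_k,\bar A_k,A_k,v_k,g_k$ with $\sigma_k\le1/10$ and $\sigma_k\to0$. On $B_1\setminus U_k$ put $A_k=\bar A_k$ and $g_k=0$. We may assume that all $U_k$ are of the same type. If they equal $B_1$, set $U_\infty=B_1$ and subtract from $v_k$ its mean. Otherwise set $U_\infty=B_1^+$. In either case Poincar\'e's inequality bounds $v_k$ in $W^{1,2}(B_1)$. Along a subsequence,
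\[
 v_k\rightharpoonup h\ \text{ in }W^{1,2}(B_1),\qquad A_k\to\bar A\ \text{ in }L^{2n}(B_1),
\]
where $\bar A$ is constant and satisfies~\eqref{eq:LH}. The limit $h$ vanishes outside $U_\infty$, solves $L_{\bar A}h=0$ in $U_\infty$, and has $\|Dh\|_{L^2}\le1$. By~\eqref{eq:const}, it is Lipschitz on $B_{7/8}$.

We claim that $Dv_k\to Dh$ strongly in $L^2(B_{1/2})$. On $B_{3/4}$ define
\[
 h_k(y)=h(y',y_n-\sigma_k),\qquad w_k=v_k-h_k.
\]
Then $h_k$ vanishes outside $U_k$, and $h_k\to h$ in $W^{1,4}(B_{3/4})$. Hence $w_k\rightharpoonup0$ in $W^{1,2}(B_{3/4})$, and $w_k\to0$ in $L^{2n/(n-1)}(B_{3/4})$ by Rellich's theorem. Fix $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{1/2}$, so that $\zeta w_k\in W^{1,2}_0(U_k)$. For $\vp\in C_c^\infty(U_k,\R^m)$, the product rule and the equation for $v_k$ give
\begin{align*}
 \cB_{A_k}(\zeta w_k,\vp)={}&\int A_k(w_k\otimes D\zeta)\cdot D\vp-\int A_kDw_k\cdot(\vp\otimes D\zeta)\\
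 &+\int(g_k-A_kDh_k)\cdot D(\zeta\vp).
\end{align*}
Both sides are continuous in $\vp\in W^{1,2}_0(U_k)$, the right one by H\"older's inequality with $\frac1{2n}+\frac{n-1}{2n}+\frac12=1$ and Sobolev's inequality. We may thus take $\vp=\zeta w_k$. With all norms taken over $B_{3/4}$, we obtain
\[
 \La^{-1}\|D(\zeta w_k)\|_{L^2}^2\le C\|A_k\|_{L^{2n}}\|w_k\|_{L^{\frac{2n}{n-1}}}\|w_k\|_{W^{1,2}}+\int(g_k-A_kDh_k)\cdot D(\zeta^2w_k).
\]
The first term on the right tends to $0$. So does the second, because $g_k-A_kDh_k$ converges strongly in $L^2$ (note that $2n\ge4$) while $D(\zeta^2w_k)\rightharpoonup0$. This proves the claim.

By~\eqref{eq:const}, the restriction of $Dh$ to the convex set $U_\infty\cap B_{7/8}$ extends to a $C_*$-Lipschitz map on its closure. Composing with the nearest-point projection gives a $C_*$-Lipschitz map $H$ on $\R^n$ with $|H|\le C_*$. Then
\[
 \|Dv_k-H\|_{L^2(U_k\cap B_{1/2})}\le\|Dv_k-Dh\|_{L^2(B_{1/2})}+C_*|U_k\setminus U_\infty|^{1/2}\to0,
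\]
which is a contradiction.
\end{proof}

For $g\in L^2(\Om,\R^{m\times n})$, define the \emph{size} and the \emph{excess}
\[
 \mu_g(x,r)=\Big(\fint_{\Om_r(x)}|g|^2\Big)^{1/2},\qquad
 e_g(x,r)=\min_{Q\in\R^{m\times n}}\Big(\fint_{\Om_r(x)}|g-Q|^2\Big)^{1/2}.
\]
The minimum is attained at the mean of $g$, and $e_g\le\mu_g$. The next estimate requires no smallness of $\omega$. Although Lemma~\ref{lm:approx} provides no rate, the error is linear in $\omega$, because the lemma is applied after an almost affine function has been subtracted from $u$.

\begin{Prop}\label{prop:decay}
There is $\theta=\theta(n,m,\La)\in(0,1/8]$ such that the following holds. If $f\in L^2(\Om,\R^{m\times n})$ and $u\in W^{1,2}_0(\Om,\R^m)$ solves $L_Au=\dv f$, then for all $x\in\Om$ and $0<r\le R_0/4$,
\begin{equation}\label{eq:decay}
 e_{Du}(x,\theta r)\le\tfrac12\,e_{Du}(x,r)+C\big(\omega(r)+\delta\big)\mu_{Du}(x,r)+C\mu_f(x,r).
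\end{equation}
\end{Prop}

\begin{proof}
Abbreviate $e=e_{Du}(x,r)$, $\mu=\mu_{Du}(x,r)$ and $\rho=(\omega(r)+\delta)\mu+\mu_f(x,r)$. The number $\theta\le1/8$ is fixed at the end, and until then $c$ and $C$ do not depend on it. Let $\sigma$ be given by Lemma~\ref{lm:approx} for $\vae=\theta^{1+n/2}$.

By facts (b) and (c), we may assume that $\bar A=(A)_{\Om_r(x)}$ satisfies~\eqref{eq:LH}. After a rigid motion and a dilation, the ball $B$ in~\eqref{eq:B} is $B_1$ and $U=\Om\cap B_1$ is a $\delta$-model domain. In particular $1\le r\le4$. For $Q=(Du)_{\Om_r(x)}$ we have
\[
 |Q|\le\mu,\qquad\|Du-Q\|_{L^2(U)}\le Ce,\qquad\|A-\bar A\|_{L^{2n}(U)}\le C\omega(r).
\]
If $\delta+\|A-\bar A\|_{L^{2n}(U)}>\sigma$, then $\omega(r)+\delta\ge c\sigma$, and~\eqref{eq:dens} gives
\begin{equation}\label{eq:large}
 e_{Du}(x,\theta r)\le C\theta^{-n/2}\mu\le C\theta^{-n/2}\sigma^{-1}\rho .
\end{equation}
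Assume from now on that $\delta+\|A-\bar A\|_{L^{2n}(U)}\le\sigma$.

We first find a Lipschitz function $\ell$ vanishing on $B_1\setminus U$ and a constant matrix $P$ such that
\begin{equation}\label{eq:ell}
 |P|\le\mu,\qquad|D\ell-P|\le\delta\mu\ \text{ in }U,\qquad|P-Q|\le C(e+\delta\mu).
\end{equation}
If $U=B_1$, take $\ell(y)=Qy$ and $P=Q$. Otherwise, denote the columns of $Q$ by $Q_1,\dots,Q_n$, and take $\ell(y)=(y_n-\gamma(y'))_+Q_n$ and $P=(0,\dots,0,Q_n)$. Only the last bound in~\eqref{eq:ell} needs proof. Extend $u$ by zero, and fix $0\le\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. For $\alpha<n$, integration by parts in $B_1$ shows that
\[
 \int_U\big(\p_nu\,\p_\alpha\zeta-\p_\alpha u\,\p_n\zeta\big)=0.
\]
Replacing $Du$ by $Q$ changes this integral by at most $Ce$. Hence, by the divergence theorem,
\[
 \Big|\int_{\R^{n-1}}\zeta(y',\gamma(y'))\,\big(Q_\alpha+\p_\alpha\gamma(y')\,Q_n\big)\,dy'\Big|
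 =\Big|\int_U\big(Q_n\p_\alpha\zeta-Q_\alpha\p_n\zeta\big)\Big|\le Ce .
\]
Since $\int\zeta(y',\gamma(y'))\,dy'\ge c$, we get $|Q_\alpha|\le Ce+\delta\mu$, and~\eqref{eq:ell} follows.

The function $v=u-\ell$ vanishes on $B_1\setminus U$. Since $\bar AP$ is constant, $L_Av=\dv g$ in $U$ with
\[
 g=f-(A-\bar A)D\ell-\bar A(D\ell-P).
\]
By~\eqref{eq:ell}, $\|g\|_{L^2(U)}\le C\rho$ and $\|Dv\|_{L^2(U)}\le C(e+\rho)$. Therefore
\[
 \lambda:=\|Dv\|_{L^2(U)}+\sigma^{-1}\|g\|_{L^2(U)}\le Ce+C\sigma^{-1}\rho .
\]
Let $H$ be given by Lemma~\ref{lm:approx} for $v/\lambda$ and $g/\lambda$; if $\lambda=0$, let $H=0$. By~\eqref{eq:B}, $\Om_{\theta r}(x)\subset U\cap B_{1/2}$. On this set we write
\[
 Du-P-\lambda H(x)=(Dv-\lambda H)+\lambda\big(H-H(x)\big)+(D\ell-P).
\]
Taking $L^2$ averages and recalling that $\vae=\theta^{1+n/2}$, we find
\begin{equation}\label{eq:small}
 e_{Du}(x,\theta r)\le C\big(\theta^{-n/2}\vae+\theta\big)\lambda+\delta\mu\le C'\theta e+C\sigma^{-1}\rho,
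\end{equation}
with $C'=C'(n,m,\La)$. Now fix $\theta\le1/8$ with $C'\theta\le1/2$. This also fixes $\sigma$, and~\eqref{eq:decay} follows from~\eqref{eq:large} and~\eqref{eq:small}.
\end{proof}

\section{Global estimates}\label{sec:global}
In this section $\theta$ is the number from Proposition~\ref{prop:decay}, $r_k=\theta^kR_0/4$, and $\|\cdot\|_p$ is the norm of $L^p(\Om)$. Maxima and sums over $k$ start at $k=0$, and they are zero when the range is empty.

\subsection{A truncated sharp function inequality}
We need the Fefferman--Stein inequality with the same finite range of scales on both sides and with a constant linear in $p$.

\begin{Lm}\label{lm:FS}
Let $g\in L^2(\Om,\R^{m\times n})$, and write $\mu_k=\mu_g(\cdot,r_k)$ and $e_k=e_g(\cdot,r_k)$. For every $N\ge0$ and $2\le p<\infty$,
\[
 \Big\|\max_{k\le N}\mu_k\Big\|_p\le Cp\,\|\Phi\|_p,\qquad\text{where }\Phi=\mu_0+\max_{k\le N}e_k .
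\]
\end{Lm}

\begin{proof}
We begin by constructing nested partitions of $\Om$. For $k\le N$, let $Z_k$ be a maximal subset of $\Om$ whose points are at least $r_k/4$ apart; it is finite. Let $\pi_k\colon\Om\to Z_k$ send each point to a nearest point of $Z_k$, with ties broken by a fixed order. Let $\cP_k$ be the partition of $\Om$ into the fibres of $\pi_k\circ\pi_{k+1}\circ\dots\circ\pi_N$. Then $\cP_{k+1}$ refines $\cP_k$.

Each $\pi_j$ moves points by at most $r_j/4$, so $\pi_{k+1}\circ\dots\circ\pi_N$ moves them by at most $r_k/28$. Hence the fibre over $z\in Z_k$ lies between $\Om_{r_k/16}(z)$ and $\Om_{r_k/3}(z)$. By~\eqref{eq:dens}, the cell $P_k(x)\in\cP_k$ containing $x$ satisfies
\begin{equation}\label{eq:cells}
 P_k(x)\subset\Om_{r_k}(x),\qquad|P_k(x)|\ge c\,r_k^n .
\end{equation}

Let $\E_k$ denote averaging over the cells of $\cP_k$. Put $g_k=\E_kg$ and $g_{-1}=0$. By~\eqref{eq:cells}, $|g_k(x)-(g)_{\Om_{r_k}(x)}|\le Ce_k(x)$. Consequently, for $0\le k\le N$,
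\begin{equation}\label{eq:cmp}
 \mu_k\le|g_k|+C\Phi,\qquad\big(\E_k|g-g_{k-1}|^2\big)^{1/2}\le C\Phi .
\end{equation}
In the second inequality, the left-hand side is at most $C\mu_0$ for $k=0$. For $k\ge1$ it is at most $Ce_{k-1}$, because $P_k(x)$ fills a fixed proportion of $\Om_{r_{k-1}}(x)$.

Set $M_k=\max_{j\le k}|g_j|$ and $M_{-1}=0$. Then
\[
 M_N-M_{k-1}\le\max_{k\le j\le N}\big|\E_j(g-g_{k-1})\big|.
\]
Doob's inequality says that $\psi\mapsto\max_{k\le j\le N}|\E_j\psi|$ has norm at most $2$ on $L^2$ of each cell of $\cP_k$. With the Cauchy--Schwarz inequality and~\eqref{eq:cmp}, this yields
\begin{equation}\label{eq:Doob}
 \E_k(M_N-M_{k-1})\le C\Phi .
\end{equation}
Since $M_k$ is nondecreasing in $k$, we have pointwise
\[
 M_N^p=p\int_0^{M_N}(M_N-t)\,d(t^{p-1})\le p\sum_{k\le N}\big(M_k^{p-1}-M_{k-1}^{p-1}\big)(M_N-M_{k-1}).
\]
In the $k$th term, the first factor is nonnegative and constant on the cells of $\cP_k$. When we integrate over $\Om$, we may therefore replace the second factor by its average~\eqref{eq:Doob}. The sum then telescopes:
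\[
 \|M_N\|_p^p\le Cp\int_\Om M_N^{p-1}\Phi\le Cp\,\|M_N\|_p^{p-1}\|\Phi\|_p .
\]
As $M_N$ is bounded, $\|M_N\|_p\le Cp\|\Phi\|_p$. The first inequality in~\eqref{eq:cmp} completes the proof.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By fact (a),~\eqref{H3} and the Lax--Milgram theorem, each $f\in L^2$ gives a unique solution $u\in W^{1,2}_0$, and $\|Du\|_2\le\La\|f\|_2$. For $p\ge2$ it thus remains to prove~\eqref{eq:main} for this solution. Indeed, since $\Om$ is Lipschitz, $Du\in L^p$ then implies $u\in W^{1,p}_0$.

Let $p\ge4$ and $f\in L^p$. Write
\[
 \mu_k=\mu_{Du}(\cdot,r_k),\qquad e_k=e_{Du}(\cdot,r_k),\qquad\omega_k=\omega(r_k),\qquad F=\sup_k\mu_f(\cdot,r_k),
\]
and set $X_N=\|\max_{k\le N}\mu_k\|_p$. Each $X_N$ is finite, because $\mu_k\le Cr_k^{-n/2}\|Du\|_2$. For $k=0$, this bound and H\"older's inequality give $\|\mu_0\|_p\le C\kappa\|f\|_p$. The Hardy--Littlewood maximal operator has norm at most $C(n)$ on $L^{p/2}(\R^n)$, since $p/2\ge2$. Hence $\|F\|_p\le C\|f\|_p$ by~\eqref{eq:dens}, which also shows that $\kappa\ge c$.

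Proposition~\ref{prop:decay} reads $e_{k+1}\le\frac12e_k+C(\omega_k+\delta)\mu_k+CF$. Taking the maximum over $k<N$, using $e_0\le\mu_0$, and absorbing the first term, we obtain
\[
 \max_{k\le N}e_k\le2\mu_0+C\max_{k<N}(\omega_k+\delta)\mu_k+CF .
\]
Lemma~\ref{lm:FS} now gives, with a constant $\Gamma=\Gamma(n,m,\La)\ge1$,
\begin{equation}\label{eq:pre}
 X_N\le\Gamma p\,\kappa\|f\|_p+\Big\|\max_{k<N}\Gamma p\,(\omega_k+\delta)\mu_k\Big\|_p .
\end{equation}
Suppose that $\delta\le1/(4\Gamma p)$, and put $b_k=(4\Gamma p\,\omega_k)^s$. Since $t\le1+t^s$ for $t\ge0$,
\[
 \Gamma p\,(\omega_k+\delta)\le\tfrac12+\tfrac14b_k .
\]
The last term of~\eqref{eq:pre} is therefore at most $\frac12X_N+\frac14\sum_{k<N}b_kX_k$. It follows that
\[
 X_N\le2\Gamma p\,\kappa\|f\|_p+\sum_{k<N}b_kX_k\qquad\text{for all }N\ge0 .
\]
By induction on $N$, and then by Lemma~\ref{lm:sum},
\[
 X_N\le2\Gamma p\,\kappa\|f\|_p\prod_{k<N}(1+b_k)\le2\Gamma p\,\kappa\exp\big((Cp\,\eta)^s\big)\|f\|_p .
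\]
At Lebesgue points $|Du|\le\sup_k\mu_k$. Letting $N\to\infty$ proves~\eqref{eq:main} for $p\ge4$.

We take $c=1/(8\Gamma)$ in the statement of the theorem. For $2\le p<4$, the condition $\delta\le c/p$ then allows the exponent $4$ in the argument above. So~\eqref{eq:main} follows, with a larger $C$, by Riesz--Thorin interpolation of the map $f\mapsto Du$ between $L^2$ and $L^4$.

Finally, let $1<p<2$. The transposed tensor $(A^T)^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$ also satisfies~\eqref{H1}--\eqref{H3}. By fact (a) and the cases already proved, $L_{A^T}$ is an isomorphism from $W^{1,p'}_0$ onto the dual of $W^{1,p}_0$. Its adjoint $L_A$ is then an isomorphism from $W^{1,p}_0$ onto the dual of $W^{1,p'}_0$, which gives existence and uniqueness. For $g\in L^{p'}$, let $v\in W^{1,p'}_0$ solve $L_{A^T}v=\dv g$. Then
\[
 \int_\Om Du\cdot g=\cB_A(u,v)=\int_\Om f\cdot Dv,
\]
and~\eqref{eq:main} for $u$ follows from~\eqref{eq:main} for $v$.
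\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Haj}]
Assumption~\eqref{H1} was used only for the BMO bound in fact (a) and in Lemma~\ref{lm:sum}. By~\eqref{eq:Haj}, the mean oscillation of $A$ on a cube $I\subset\Om$ is at most $C|I|^{\tau/n}\fint_IG$. This is bounded uniformly in $I$ because $G\in L^{n/\tau,s}$, so fact (a) holds.

For Lemma~\ref{lm:sum} we use Haj\l asz's embedding theorem~\cite{Hajlasz}. Let $X$ be a bounded metric space of finite measure in which balls of radius $t\le\operatorname{diam}X$ have measure at least a constant times $t^d$. If $|w(x)-w(y)|\le\operatorname{dist}(x,y)(G(x)+G(y))$ outside a null set, then
\[
 \|w-(w)_X\|_{L^{dq/(d-q)}(X)}\le C(X,d,q)\|G\|_{L^q(X)}\qquad\text{for }1<q<d.
\]
Apply this to $B_1$ and $B_1^+$ with the metric $|x-y|^\tau$, with $d=n/\tau$, and with $q=2n/(1+2\tau)$, for which $dq/(d-q)=2n$. After scaling and the bi-Lipschitz change of variables, we obtain~\eqref{eq:SP} with this $q$ and with $C=C(n,\tau)$. Since $n/q=\frac12+\tau$, the rest of the proof of Lemma~\ref{lm:sum} applies with $a_j=r_j^\tau G^*(r_j^n)$ and with $t^{\tau/n}$ in place of $t^{1/n}$. The constant of that lemma now depends on $\tau$, and it enters~\eqref{eq:main} only inside the exponential.
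\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{AQ} P.~Auscher and M.~Qafsaoui, \emph{Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients}, Boll. Unione Mat. Ital. B (8) 5 (2002), 487--509.
\bibitem{BCDKS} D.~Breit, A.~Cianchi, L.~Diening, T.~Kuusi and S.~Schwarzacher, \emph{Pointwise Calder\'on--Zygmund gradient estimates for the $p$-Laplace system}, arXiv:1510.02612.
\bibitem{BCDS} D.~Breit, A.~Cianchi, L.~Diening and S.~Schwarzacher, \emph{Global Schauder estimates for the $p$-Laplace system}, arXiv:1903.12496.
\bibitem{Byun} S.-S.~Byun, \emph{Elliptic equations with BMO coefficients in Lipschitz domains}, Trans. Amer. Math. Soc. 357 (2005), 1025--1046.
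\bibitem{CP} L.~A.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.
\bibitem{Campanato} S.~Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. 69 (1965), 321--381.
\bibitem{Christ} M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem{DiFazio} G.~Di Fazio, \emph{$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients}, Boll. Un. Mat. Ital. A (7) 10 (1996), 409--420.
\bibitem{DK11} H.~Dong and D.~Kim, \emph{On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. 199 (2011), 889--941.
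\bibitem{DK17} H.~Dong and S.~Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.
\bibitem{DS} F.~Duzaar and K.~Steffen, \emph{Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals}, J. Reine Angew. Math. 546 (2002), 73--138.
\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.
\bibitem{Garsia} A.~M.~Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, W.~A.~Benjamin, 1973.
\bibitem{GM} M.~Giaquinta and L.~Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.
\bibitem{Hajlasz} P.~Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.
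\bibitem{Iwaniec} T.~Iwaniec, \emph{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. 75 (1983), 293--312.
\bibitem{Jones} P.~W.~Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. 29 (1980), 41--66.
\bibitem{KZ} J.~Kinnunen and S.~Zhou, \emph{A local estimate for nonlinear equations with discontinuous coefficients}, Comm. Partial Differential Equations 24 (1999), 2043--2068.
\bibitem{Krylov} N.~V.~Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.
\bibitem{Lan} T.~Lan, \emph{Uniform estimates for elliptic systems with critical Sobolev coefficients}, arXiv:2610.22366 (2026).
\bibitem{Li} Y.~Y.~Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, arXiv:1605.00535.
\bibitem{Meyers} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.
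\bibitem{Miranda} C.~Miranda, \emph{Sulle equazioni ellittiche del secondo ordine di tipo non variazionale, a coefficienti discontinui}, Ann. Mat. Pura Appl. 63 (1963), 353--386.
\bibitem{Nguyen} L.~Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.
\bibitem{Shen} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.
\end{thebibliography}
\end{document}
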